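\documentclass[12pt]{amsart}
\usepackage{amssymb,url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\co}{\colon}
\newcommand{\rs}{\widehat{\mathbb{C}}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\step}[1]{\medskip\noindent\textsl{Step #1}\enspace}

\begin{document}
\title[Simply branched portraits]{Dynamic portraits of simply branched\\
rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} A branched covering $S^2\to S^2$ of degree $d$ is
\emph{simply branched} if it has $2d-2$ distinct critical values.  For
every sufficiently large $d$, we classify the dynamic portraits of the
simply branched postcritically finite rational maps of degree $d$.  A
simply branched portrait is realized by a rational map if and only if it
has at most $d+1$ fixed vertices, at most $d$ of which are critical.  The
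postcritical set may have any size, and the cycles need not contain
critical points.
\end{abstract}

\subjclass[2020]{Primary: 37F20; Secondary: 37F10, 57M12}
\keywords{Thurston map, dynamic portrait, Thurston obstruction}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

This paper is about prescribing the critical orbits of a rational map.
The \emph{dynamic portrait} of a Thurston map $f$ is the directed graph
whose vertices are the critical and postcritical points of $f$, with an
edge of weight $\deg(f,x)$ from $x$ to $f(x)$.

Floyd, Parry and Pilgrim \cite{fpp} classify the dynamic portraits of
nearly Euclidean Thurston (NET) maps, which have simple critical points
and four postcritical points.  Their Lemma 9.1 shows more generally that a
portrait belongs to some Thurston map as soon as its branch data is
realizable.  That Thurston map may be obstructed, and for some portraits
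no choice of it is equivalent to a rational map.  Floyd, Kim, Koch, Parry
and Saenz \cite{fkkps} ask which portraits can be realized only
topologically.

The closest earlier results concern special kinds of dynamics.  Every
abstract polynomial portrait is realized by a polynomial \cite{fkkps}.
The portraits in which all critical points are fixed are determined in
\cite{cgnpp}.  Gorbovickis's theorem on independence of multipliers
\cite{g} produces maps whose $2d-2$ critical points lie in disjoint
cycles, under mild restrictions on the periods.  Hyperbolic examples of
low complexity are tabulated in \cite{census}, and Saenz and Samji
\cite{ss} determine the bicritical portraits all of whose realizations are
unobstructed.  DeMarco, Koch and McMullen \cite{dkm} realize arbitrary
dynamics on the postcritical set, but they do not prescribe the degree or
the full set of critical points.

We answer the question of \cite{fkkps} for generic branch data in all
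large degrees.  A finite weighted directed graph is a \emph{simply
branched portrait of degree $d$} if it satisfies the following conditions.
\begin{itemize}
\item One edge leaves each vertex, and its weight is 1 or 2.  The vertex
is \emph{critical} if the weight is 2.
\item There are $2d-2$ critical vertices, and their edges end at distinct
vertices.
\item Every vertex is critical or can be reached from a critical vertex.
\item The \emph{incoming degree} of each vertex, the sum of the weights of
the edges ending there, is at most $d$.
\end{itemize}
These are the obvious conditions of \cite[\S 9]{fpp}, specialized to maps
with $2d-2$ critical values.

\begin{thm}\label{thm:main} There is an integer $d_*$ with the following
property.  A simply branched portrait of degree $d\ge d_*$ is the dynamic
portrait of a rational map if and only if it has at most $d+1$ fixed
vertices and at most $d$ fixed critical vertices.
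\end{thm}

Nothing is assumed about the lengths of the orbits or the ways in which
they meet.  Critical points may map to critical points, a fiber may
consist entirely of vertices, and the Julia set may be the whole sphere.

Some lower bound on $d$ is needed.  A quadratic map has at most one cycle
of period 2 and a cubic map has at most three, although there are simply
branched portraits with $2d-2$ such cycles and no fixed vertices.  Our
$d_*$ is effective but large.  We do not settle the small degrees, and we
do not treat multiple critical points or coincident critical values.

\subsection*{Rooms and barriers} We construct an unobstructed Thurston map
with the given portrait.  The vertices are placed in a bounded number of
disks, called rooms, over which the map behaves like a collection of
polynomials.  An obstruction inside the rooms must be a Levy cycle, by the
argument behind the Levy--Berstein theorem \cite[Theorem 10.3.9]{h}, and
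such cycles can be avoided by controlling itineraries.

The difficulty is to exclude obstructions which pass from one room to
another.  For this we spend a bounded number of critical vertices on a
barrier that no obstruction can cross.  If there are many fixed critical
vertices, the barrier is a graph taken from a cubic Newton map.  We
analyze it by the arc counting of Pilgrim and Tan \cite{pt}, used much as
in \cite{fkkps}.  Otherwise the barrier is an annulus with three parallel
preimages, which requires no periodic critical points.  Such annuli are
studied by Cui, Peng and Tan \cite{cpt}, and the intersection count in
Section~\ref{sec:cantor} is a variant of the one that they use for
foldings of polynomials.  In both cases every fixed point and every
preimage which the portrait could need remains available, and this is why
the theorem is sharp.  Finally, a random coloring distributes the vertices
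among the rooms.

\subsection*{Applications} Simple branch data is realizable in every
degree, so by \cite[Lemma 9.1]{fpp} every simply branched portrait belongs
to a Thurston map.  Theorem~\ref{thm:main} therefore gives the following.

\begin{cor}\label{cor:top} A simply branched portrait of degree $d\ge d_*$
can be realized only topologically if and only if it has more than $d+1$
fixed vertices or more than $d$ fixed critical vertices.
\end{cor}

The next corollary is the case in which every vertex is critical.

\begin{cor}\label{cor:perm} Let $d\ge d_*$.  A permutation of $2d-2$
letters is induced on the critical points of some rational map of degree
$d$ if and only if it has at most $d$ fixed points.
\end{cor}

At the other extreme are the portraits with no periodic critical vertex.
For $d\ge d_*$, each of these with at most $d+1$ fixed vertices is
realized by a rational map whose Julia set is the sphere.

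\subsection*{Outline} Section~\ref{sec:background} fixes notation and
recalls Thurston's theorem.  Section~\ref{sec:frames} builds branched
coverings of large degree from a base of bounded degree.
Section~\ref{sec:place} turns these into Thurston maps and excludes
obstructions inside rooms.  Sections~\ref{sec:cantor} and \ref{sec:newton}
present the two bases and exclude the remaining obstructions.
Section~\ref{sec:color} fits an arbitrary portrait into one of the two
constructions and proves Theorem~\ref{thm:main}.

\section{Background}\label{sec:background}

In this section we collect some facts about portraits and obstructions.
Throughout the paper, $\Gamma$ is a simply branched portrait of degree $d$
with vertex set $X$, and the edge from $x\in X$ ends at $\tau(x)$.  A
periodic vertex, or a periodic point of a Thurston map, is
\emph{repelling} if its cycle contains no critical point.  A vertex is
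\emph{heavy} if its incoming degree exceeds $d/10$.

\begin{lemma}\label{lemma:heavy} The portrait $\Gamma$ has at most $2d-2$
cycles.  If $d\ge20$, then it has at most 80 heavy vertices.
\end{lemma}
\begin{proof} Every cycle is reached from a critical vertex, which gives
the first statement.  The incoming degrees add up to $|X|+2d-2$.  Vertices
outside $\tau(X)$ are critical, so $|\tau(X)|\ge|X|-(2d-2)$.  Hence the
sum over $\tau(X)$ of the incoming degree minus 1 is at most $4d-4$.  Each
heavy vertex contributes more than $d/20$ to this sum.
\end{proof}

A \emph{marked Thurston map} is a pair $(F,P)$, where $F$ is a Thurston
map and $P$ is a finite set which contains the postcritical set and
satisfies $F(P)\subseteq P$.  Isotopies are relative to $P$.  A
\emph{multicurve} $\Theta$ is a set of disjoint, pairwise nonisotopic,
essential and nonperipheral simple closed curves in $S^2-P$.  A
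\emph{lift} of a curve $\alpha$ is a component $\delta$ of
$F^{-1}(\alpha)$, and $\deg\delta$ is the degree of $F\co\delta\to\alpha$.
A \emph{$\Theta$-lift} is a lift which is isotopic to an element of
$\Theta$.  We write $i(\cdot,\cdot)$ for geometric intersection number.

The $(\alpha',\alpha)$ entry of the Thurston matrix of $\Theta$ is the sum
of $1/\deg\delta$ over the lifts $\delta$ of $\alpha$ isotopic to
$\alpha'$.  We call $\Theta$ an \emph{obstruction} if this matrix has
spectral radius at least 1.  Every obstruction contains an
\emph{irreducible} one, in which each curve can be reached from each curve
by a nonempty sequence of $\Theta$-lifts.  The matrix of an irreducible
obstruction has a positive eigenvector whose eigenvalue is the spectral
radius.

We use Thurston's theorem \cite{dh} in its form with marked points
\cite{bct}.

\begin{thm}\label{thm:thurston} Let $(F,P)$ be a marked Thurston map whose
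orbifold does not have signature $(2,2,2,2)$.  Then $F$ is Thurston
equivalent relative to $P$ to a rational map if and only if $(F,P)$ has no
obstruction.
\end{thm}

The following observation will be used twice.

\begin{lemma}\label{lemma:levy} Let $\Theta$ be an irreducible
obstruction.  Let $w$ be a nonnegative function on $\Theta$, not
identically zero, such that $\sum_\delta w(\delta)\le w(\alpha)$ for every
$\alpha\in\Theta$, the sum being over the $\Theta$-lifts of $\alpha$.
Then $w$ is constant, every curve of $\Theta$ has exactly one
$\Theta$-lift, and this lift has degree 1.
\end{lemma}
\begin{proof} The function $w$ does not increase on passing to a
$\Theta$-lift, so irreducibility makes it a positive constant.  Hence each
curve has exactly one $\Theta$-lift, and lifting permutes $\Theta$
cyclically.  The spectral radius is the geometric mean of the numbers
$1/\deg\delta$, so all of them equal 1.
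\end{proof}

\section{Bases and frames}\label{sec:frames}

In this section we construct branched coverings which are large in only a
few places.  All branched coverings preserve orientation.

A \emph{base} consists of a branched covering $g\co S^2\to S^2$ of some
degree $d_0$, disjoint open disks $W_1,\dots,W_s$ with $s\ge3$, closed
disks $U_i\subset W_i$ with interior points $u_i$, and a finite set $Q$
disjoint from the $W_i$.  We make three requirements, of which the first
two are as follows.
\begin{itemize}
\item[(B1)] The map $g$ takes $W_i$ homeomorphically onto an open disk
$W_i'$.  Each $U_j$ is contained in or disjoint from each $W_i'$.
\item[(B2)] We have $g(Q)\subseteq Q$.  Every critical point of $g$ either
maps to one of the $u_i$ or is a simple critical point belonging to $Q$.
\end{itemize}
By (B1), a component of $g^{-1}(U_j)$ is contained in some $W_i$ or is
disjoint from all of them.  The components of the second kind are closed
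disks, called \emph{disk annexes}.  The points of $Q$ are \emph{point
annexes}.  The \emph{rooms} are the annexes together with the \emph{main
rooms} $U_1,\dots,U_s$.  They are pairwise disjoint.  The third
requirement is this.
\begin{itemize}
\item[(B3)] Each annex is contained in or disjoint from each $W_i'$.
\end{itemize}

The \emph{center} of $U_i$ is $u_i$, that of a disk annex over $U_j$ is
the preimage of $u_j$ which it contains, and a point annex is its own
center.  Given integers $K_1,\dots,K_s$ and a room $B$, set
\[
K_i(B)=\begin{cases}K_i&\text{if }B\subset W_i',\\
K_i-1&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lemma:frame} Let nonnegative integers $m_i(B)$ be
given, for $1\le i\le s$ and all rooms $B$, with $\sum_Bm_i(B)=2K_i-2$.
Suppose that for each $i$ there are two main rooms $B\subset W_i'$ with
$1\le m_i(B)\le K_i-1$, and that $m_i(B)\le K_i-2$ for all other rooms.
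Then there is a branched covering $F_0$ of degree $d_0+\sum_i(K_i-1)$,
equal to $g$ outside a compact subset of $\bigcup_iW_i$, for which the
following statements hold.
\begin{enumerate}
\item There is one critical point in $W_i$ for each room $B$ with
$m_i(B)>0$, and there are no others.  It has local degree $m_i(B)+1$ and
maps to the center of $B$.
\item The set $W_i\cap F_0^{-1}(B)$ lies in the interior of $U_i$ and
maps to $B$ with total degree $K_i(B)$.
\end{enumerate}
\end{lemma}
\begin{proof} Fix $i$, and subtract 1 from $m_i(B)$ at the two
distinguished rooms.  We obtain numbers with sum $2k$, none larger than
$k$.  Such numbers are the valences of a loopless planar graph drawn in a
closed disk with its vertices on the boundary.  Indeed, if some number
equals $k$, join that vertex to all of the others with the required
multiplicities.  If not, join two vertices which are consecutive among
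those of positive valence, and use induction on $k$.

Add an edge $e$ outside the disk between the two distinguished vertices.
After applying a homeomorphism of $S^2$, we may assume that the vertices
are the centers of the rooms and that $e\subset W_i'$.  Now blow up the
identity map along the $K_i-1$ edges, as in \cite{pt}: slit the sphere
along each edge, and sew into the slit a copy of the sphere slit along the
same edge.  The result is a sphere $\Sigma$ with a branched covering
$h\co\Sigma\to S^2$ of degree $K_i$, whose critical points are as in
statement 1.

Choose a closed disk $T\subset W_i'$ whose interior contains $e$ and all
rooms in $W_i'$.  The sheet attached along $e$ contains an unramified copy
of $S^2-T$.  Deleting this copy from $\Sigma$ leaves a closed disk whose
boundary maps homeomorphically to $\partial T$.  We replace the
restriction of $g$ to $W_i\cap g^{-1}(T)$ by the restriction of $h$ to
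this disk.  The preimages of the rooms in $W_i$ now have the stated
degrees and form a compact set.  Precomposing with a homeomorphism
compactly supported in $W_i$, we move this set into the interior of $U_i$.
Doing this for every $i$ proves Lemma~\ref{lemma:frame}.
\end{proof}

We call $F_0$ a \emph{frame}.  A \emph{cell over} a room $B$ is a
component of $F_0^{-1}(B)$.  A room contains no critical value of $F_0$
except possibly its center, so every cell is a closed disk or a point.
The degree of a point cell is the local degree there.  If $m_i(B)>0$, then
$U_i$ contains one cell over $B$ of degree $m_i(B)+1$, which we call
\emph{large}.  All other cells in $U_i$ have degree 1.  A cell outside the
main rooms either is an annex or has degree 1 and meets no room.

\section{Placements}\label{sec:place}

In this section we put the vertices of $\Gamma$ into the cells of a frame
$F_0$ of degree $d$.  A \emph{placement} assigns to every vertex $x$ a
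cell $H(x)$, contained in a room, so that the following conditions hold.
\begin{itemize}
\item[(P1)] The cell $H(x)$ lies over the room containing $H(\tau(x))$.
\item[(P2)] Every cell of degree $k$ receives exactly $k-1$ critical
vertices.  Every point cell receives at most one vertex.
\item[(P3)] For every vertex $y$ and cell $H$, the edges to $y$ from the
vertices in $H$ have total weight at most the degree of $H$.
\item[(P4)] Distinct repelling vertices have distinct itineraries.  The
\emph{itinerary} of $x$ is the sequence $(H(\tau^n(x)))_{n\ge0}$.
\end{itemize}

A placement determines a Thurston map in the following way, which refines
the proof of \cite[Lemma 9.1]{fpp}.  Identify the vertices with distinct
points, each lying in the interior of its disk cell or equal to its point
cell.  Let $H$ be a disk cell of degree $k$ over $B$ which receives a
vertex.  Its $k-1$ critical vertices have distinct images in $B$.
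Restricting a generic polynomial and changing coordinates, we obtain a
covering of $B$ by a disk, of degree $k$, which is simply branched over
exactly these images.  By (P3) we can choose distinct points of this disk,
one for each vertex $x$ in $H$, lying over $\tau(x)$ and with the correct
local degree.  Identify the disk with $H$ so that the chosen points become
the vertices and the covering agrees with $F_0$ on $\partial H$.

Let $F$ be the map obtained by replacing $F_0$ with these coverings.  By
(P2), the critical points of $F$ are exactly the critical vertices.  So
\emph{$F$ is a Thurston map with dynamic portrait $\Gamma$.}  It agrees
with $F_0$ outside the interiors of the disk cells.  On each disk cell it
is topologically a polynomial, so the preimage in the cell of a disk in
$B$ is a union of disks.

Let $P$ consist of the vertices, the points of $Q$, and one preimage of a
vertex in each disk annex that received no vertex.  Then $(F,P)$ is a
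marked Thurston map, which we say is \emph{associated} to the placement.
Every room meets $P$, and every point of $P$ lies in a cell contained in a
room.  Distinct repelling points of $P$ have distinct itineraries, because
the added points are either not periodic or alone in their cells.

\begin{prop}\label{prop:rooms} No curve of an irreducible obstruction for
$(F,P)$ is isotopic into a room.
\end{prop}
\begin{proof} Suppose that a curve $\alpha$ of an irreducible obstruction
$\Theta$ lies in the interior of a room.  It bounds a disk $E_\alpha$
there.  The lifts of $\alpha$ bound disjoint disks in cells, namely the
components of $F^{-1}(E_\alpha)$.  The cell containing a $\Theta$-lift
meets $P$ and so lies in a room.  By irreducibility, every curve of
$\Theta$ is isotopic into a room.  The set $P_\alpha=P\cap E_\alpha$
depends only on the isotopy class of $\alpha$, because the points of $P$
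on the other side of $\alpha$ do not lie in a single room.

Let $w(\alpha)$ be the number of periodic points in $P_\alpha$.  Since $F$
is injective on periodic points, $w$ satisfies the inequality of
Lemma~\ref{lemma:levy}.  If $\delta$ is obtained from $\alpha$ by $n$
successive $\Theta$-lifts, then $F^n(P_\delta)\subseteq P_\alpha$.  All
points of $F^n(P)$ are periodic when $n$ is large, so $w(\alpha)>0$.

Lemma~\ref{lemma:levy} now shows that each $\alpha\in\Theta$ has a unique
$\Theta$-lift $\delta$, of degree 1.  So $F$ maps $E_\delta$
homeomorphically to $E_\alpha$ and injects $P_\delta$ into $P_\alpha$.
Going around $\Theta$, we see that these injections are bijections.  Hence
all points of $P_\alpha$ are repelling periodic points.  They have the
same itinerary, because each $P_\delta$ lies in one cell.  Since
$|P_\alpha|\ge2$, this is a contradiction.  This proves
Proposition~\ref{prop:rooms}.
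\end{proof}

\section{The Cantor base}\label{sec:cantor}

In this section we construct a base with $s=4$ and $d_0=15$.  It contains
an annulus with three parallel preimages, of degrees 2, 4 and 5.  What
matters about these numbers is that the sum of their reciprocals is less
than 1, while the least of them is less than 3.

We begin with two rational maps.  For $k\in\{2,5\}$, let $q$ be a
polynomial with derivative $z^{k-1}(z-1)^2$.  Its critical values $q(0)$,
$q(1)$, $\infty$ are distinct, and its fiber over $q(0)$ consists of 0 and
two regular points $a$ and $b$.  Let $R_k$ be $q$ followed by the M\"obius
transformation which takes $q(0),q(1),\infty$ to $0,a,b$.  Then $R_k$ has
degree $k+2$ and critical values $0,a,b$.  Moreover
$R_k^{-1}(0)=\{0,a,b\}$, and the local degree at 0 is $k$.

Let $N$ be a small open disk about 0 which is round in a B\"ottcher
coordinate.  The set $R_k^{-1}(N)$ consists of a disk containing
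$\overline N$ and disks about $a$ and $b$ which map homeomorphically to
$N$.  Set $D_k=\rs-N$ and $D_k^*=R_k^{-1}(D_k)\subset D_k$.  Being
postcritically finite, $R_k$ has no multiple fixed point.  So it has $k+2$
fixed points other than 0, all in $D_k^*$.

Now write $S^2=D\cup A\cup D'$, where $D=\{|z|\le\frac12\}$,
$A=\{\frac12\le|z|\le2\}$ and $D'=\{|z|\ge2\}$.  Identify $D$ with $D_2$
and $D'$ with $D_5$ by orientation-preserving homeomorphisms.  Let
$W_1,W_2\subset D$ and $W_3,W_4\subset D'$ be the disks about the points
$a,b$.  Call these points $u_1,\dots,u_4$, and choose closed disks
$U_i\subset W_i$ about them.  The region between $D_2^*$ and $D_5^*$ is an
annulus.  Cut it into five consecutive closed annuli
$A_1,C_1,A_2,C_2,A_3$, so that $\partial D$ is in the interior of $A_1$,
$\partial D'$ is in the interior of $A_3$, and
$A_2=\{2^{-1/4}\le|z|\le2^{1/4}\}$.  Define $g$ as follows, matching the
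pieces along their boundaries.
\begin{itemize}
\item On $D_2^*$, $A_2$ and $D_5^*$, the map is $R_2$, $z\mapsto z^{-4}$
and $R_5$, respectively.
\item The annuli $A_1$ and $A_3$ cover $A$ with degrees 2 and 5.
\item The annulus $C_1$ maps to $D'$ with boundary degrees 2 and 4 and
critical values $u_3,u_4$.  The annulus $C_2$ maps to $D$ with boundary
degrees 4 and 5 and critical values $u_1,u_2$.  For a model, restrict
$z^k(z-1)^l$ to the preimage of the complement of a small disk about 0.
\item The disks $W_1,W_2$ map homeomorphically to $S^2-D$, and $W_3,W_4$
map homeomorphically to $S^2-D'$.
\end{itemize}
Counting preimages of a point of $A$ gives $d_0=2+4+5+4=15$.  Let $Q$
consist of the 4 fixed points in $D_2^*$, the 5 fixed points in $A_2$,
which lie on the unit circle, and the 7 fixed points in $D_5^*$.  Thus $Q$
is a set of $16=d_0+1$ noncritical fixed points.  The disk annexes lie in
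$D_2^*$, $C_1$, $C_2$ and $D_5^*$, and (B1)--(B3) hold.  We call this the
\emph{Cantor base}.  No room meets $A_1$ or $A_3$, and the only rooms
meeting $A_2$ are the five fixed points.

\begin{thm}\label{thm:cantor} The marked Thurston map associated to a
placement in a frame over the Cantor base has no obstruction.
\end{thm}
\begin{proof} Suppose that $\Theta$ is an irreducible obstruction.  Let
$\Delta$ consist of $\partial D$, $\partial D'$ and the two boundary
curves of $A_2$.  Each $\gamma\in\Delta$ has one lift in each of
$A_1,A_2,A_3$, with degrees $2,4,5$.  These lifts are isotopic to
$\partial D$, to a boundary curve of $A_2$, and to $\partial D'$,
respectively.

We first prove that $\Theta$ does not cross $\Delta$.  Let
$\nu(\alpha)=\min_{\gamma\in\Delta}i(\alpha,\gamma)$.  Given
$\alpha\in\Theta$, choose $\gamma\in\Delta$ and a representative of
$\alpha$ which meet in $\nu(\alpha)$ points.  The lift of $\gamma$ in
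$A_1$ meets $F^{-1}(\alpha)$ in $2\nu(\alpha)$ points.  So, summing over
the $\Theta$-lifts of $\alpha$,
\[
\sum_\delta\nu(\delta)\le2\nu(\alpha).
\]
Each $\delta$ meets $F^{-1}(\gamma)$ in $\nu(\alpha)\deg\delta$ points,
and it meets each of the three lifts of $\gamma$ above in at least
$\nu(\delta)$ points.  So $3\nu(\delta)\le\nu(\alpha)\deg\delta$.  Hence
\[
\sum_\delta\frac{\nu(\delta)^2}{\deg\delta}
\le\frac{\nu(\alpha)}3\sum_\delta\nu(\delta)\le\frac23\,\nu(\alpha)^2.
\]
Multiply this by the $\alpha$ entry of a positive eigenvector of the
Thurston matrix and sum over $\alpha$.  Since the eigenvalue is at least
1, we find that $\nu=0$ on $\Theta$.

Every curve of $\Theta$ is isotopic to a lift of a curve of $\Theta$.  So
if $\Theta$ has zero intersection number with a curve, the same is true
for every lift of that curve.  Likewise, $\nu=0$ implies that $\Theta$
does not cross $\partial D$ or $\partial D'$.  Lifting these two curves
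shows that $\Theta$ does not cross the boundary curves of $A_2$ or of the
$W_i$.  Since $\partial W_i$ is isotopic to $\partial U_i$, lifting once
more shows that $\Theta$ does not cross the boundaries of the disk
annexes.  By Proposition~\ref{prop:rooms}, we may therefore take $\Theta$
disjoint from $\Delta$, from the $W_i$ and from all annexes.  For the same
reason, all $\Theta$-lifts lie outside the $W_i$ and the annexes, where
$F=g$.

Say that a curve of $\Theta$ has type 0 if it is isotopic to an element of
$\Delta$.  Any other curve has type 1, 2, 3 or 4 according as it lies in
$A-A_2$, $A_2$, $D$ or $D'$.  The $\Theta$-lifts of a curve of type 0 or 1
lie in $A_1$, in $A_3$ or in $A_2$ minus the unit circle.  These sets are
unions of annuli disjoint from $P$, so the lifts have type 0.  The
$\Theta$-lifts of a curve of type 2 have type 2 or 0.  Those of a curve of
type 3 lie in $D_2^*$ or $C_2$, so they have type 3, 1 or 0.  Similarly,
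type 4 leads to type 4, 1 or 0.  By irreducibility, all curves of $\Theta$
have the same type, and it is not 1.

If the type is 0, then every column sum of the Thurston matrix is at most
$\frac12+\frac14+\frac15<1$, which is impossible.  Suppose that the type
is 3, so that all $\Theta$-lifts are lifts under $R_2$.  Regard $D$ as the
subset $D_2$ of $\rs$, and let $P'$ consist of 0 and the centers of the
rooms in $D$.  This set is $R_2$-invariant and contains the critical
values of $R_2$.  Every room meets $P$, and no curve of $\Theta$ is
parallel to $\partial D$ or to the boundary of a room.  Hence the curves
of $\Theta$ and their $\Theta$-lifts are nonperipheral in $\rs-P'$, and
two of them are isotopic relative to $P'$ exactly when they are isotopic
relative to $P$.  So $\Theta$ is an obstruction for $(R_2,P')$.  This
contradicts Theorem~\ref{thm:thurston}, since $R_2$ is rational and has a
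periodic critical point.  Type 4 is excluded in the same way using $R_5$,
and type 2 using $z^{-4}$ with $0$, $\infty$ and the fifth roots of unity
marked.

This proves Theorem~\ref{thm:cantor}.
\end{proof}

\section{The Newton base}\label{sec:newton}

The Cantor base cannot accommodate $d$ fixed critical points, since it
produces many repelling fixed points.  In this section we construct a
second base, with $s=3$ and $d_0=3$, which can.

Write $\ii=\sqrt{-1}$.  Let $\Lambda_1$ be the union of the unit circle
and the segments $[0,1]$, $[-\ii/2,\ii/2]$ and $[-2,-1]$.  This graph is
the union of the following three tripods.
\[
\begin{array}{c|ccc}
\text{center}&\multicolumn{3}{c}{\text{ends}}\\ \hline
1&\ii&-\ii&1/2\\
-1&\ii&-\ii&-2\\
0&-\ii/2&\ii/2&1/2
\end{array}
\]
Call the first tripod $\Lambda$.  Let $g$ be the identity on $\Lambda$,
and let it map the other two tripods homeomorphically to $\Lambda$,
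matching the ends in each column.  This preserves the cyclic order at the
centers.  The graph $\Lambda_1$ has an inner face $V$ and an outer face
$W_3$, whose boundaries $g$ wraps twice and once around the boundary of
the disk $S^2-\Lambda$.  Extend $g$ to a homeomorphism
$W_3\to S^2-\Lambda$ and to a double covering $V\to S^2-\Lambda$ with one
critical value $u_3\in W_3$.  Then $g$ is a cubic branched covering with
fixed critical points $\pm\ii$ and $1/2$ and one more critical point in
$V$.

The set $V\cap g^{-1}(V)$ has two components $W_1$ and $W_2$, each mapping
homeomorphically to $V$, and $Z=V\cap g^{-1}(W_3)$ is a disk.  The disks
$W_1,W_2,W_3,Z$ are the faces of a connected graph $\Lambda_*$ with
\[
\Lambda\subset\Lambda_*\subset g^{-2}(\Lambda)\qquad\text{and}\qquad
g(\Lambda_*)\subset\Lambda_*.
\]
The boundary circuit of $V$ visits the vertices
\[
1,\ \ii,\ -1,\ -\ii,\ 1,\ 1/2,\ 0,\ -\ii/2,\ 0,\ \ii/2,\ 0,\ 1/2.
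\]
Of the two faces $W_1$ and $W_2$, one borders the part
$(-\ii,1,1/2,0,-\ii/2)$ of this circuit, and the other borders the part
$(\ii/2,0,1/2,1,\ii)$.  So the three corners of $\Lambda$ at the point 1
lie in the three different faces $W_1,W_2,W_3$.  The face $W_i$ borders
$\Lambda$ exactly along one side of the arc $L_i$ formed by the two edges
at its corner.

Choose points $u_1\in W_1$ and $u_2\in W_2$ and closed disks
$U_i\subset W_i$ about the $u_i$.  Let $Q=\{1,-1,0,\ii,-\ii,1/2\}$.  We
have $W_1'=W_2'=V$ and $W_3'=S^2-\Lambda$.  There is one disk annex, which
lies in $Z$ and has degree 2 over $U_3$.  Conditions (B1)--(B3) hold, and
we call this the \emph{Newton base}.  Note that all three preimages of the
fixed point 1 under $g$ are point annexes.

Let $F_0$ be a frame over this base.  It agrees with $g$ near $\Lambda_*$.
So one component $\Omega_i$ of $F_0^{-1}(W_i)$ lies in $W_i$ and borders
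$L_i$.  There is no critical value in the annulus $W_i-U_i$, and so
$\Omega_i$ is a disk containing exactly one cell over $U_i$.  We call this
the \emph{corner cell} of $U_i$.

\begin{thm}\label{thm:newton} Consider a placement in a frame over the
Newton base for which no cycle of repelling vertices lies entirely in one
corner cell.  Then the associated marked Thurston map has no obstruction.
\end{thm}
\begin{proof} Suppose that $\Theta$ is an irreducible obstruction.  The
vertices of $\Lambda$ belong to $P$.  Let $w(\alpha)$ be the least number
of points in which a curve isotopic to $\alpha$ meets $\Lambda$.  Since
$F$ fixes $\Lambda$ pointwise, $F^{-1}(\alpha)\cap\Lambda=
\alpha\cap\Lambda$.  So $w$ satisfies the inequality of
Lemma~\ref{lemma:levy}.

Suppose first that $w=0$ on $\Theta$.  Lifting twice, we find a
representative of a curve of $\Theta$ which is disjoint from
$F^{-2}(\Lambda)$ and so lies in a face of $\Lambda_*$.  The points of $P$
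in a face all lie in the one room which that face contains.  So the curve
is isotopic into a room, contrary to Proposition~\ref{prop:rooms}.

Thus Lemma~\ref{lemma:levy} applies, and $w$ is a positive constant.  Let
$\alpha_0$ represent a curve of $\Theta$ and cross $\Lambda$ transversely
in $w$ points.  Let $\alpha_{n+1}$ be the $\Theta$-lift of $\alpha_n$.
These lifts have degree 1, so $\alpha_n$ meets $F^{-n}(\Lambda)$ in
exactly $w$ points.  It meets the subset $\Lambda$ in at least $w$ points,
all belonging to $\alpha_0\cap\Lambda$.  Therefore
\[
\alpha_n\cap F^{-n}(\Lambda)=\alpha_n\cap\Lambda=\alpha_0\cap\Lambda.
\]
It follows that for $n\ge2$ each component of $\alpha_n-\Lambda$ is an arc
in some $W_i$.  Together with a subarc of $L_i$ which avoids the ends of
$L_i$, it bounds an open disk in $W_i$.  We call this disk a \emph{pocket}
of $\alpha_n$.

Let $n\ge2$, and let $E\subset W_i$ be a pocket of $\alpha_{n+1}$.  Its
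bounding arc maps homeomorphically to the arc of $\alpha_n-\Lambda$ with
the same ends.  So this bounding arc lies in $\Omega_i$, and so does $E$,
because $\Omega_i$ is a disk bordering $L_i$.  Hence $F(E)\subset W_i$,
and $F$ maps $\partial E$ homeomorphically to the boundary of a pocket of
$\alpha_n$.  Therefore $F$ maps $E$ homeomorphically to that pocket.

Consequently, if $p\in P$ lies in a pocket of $\alpha_n$, then
$p,F(p),\dots,F^{n-3}(p)$ are noncritical points of a single corner cell.
For $n>|P|+3$ these points would include a cycle, contrary to the
hypothesis.  So for large $n$ no pocket of $\alpha_n$ meets $P$.  Pushing
the arcs across their pockets, we homotop $\alpha_n$ in $S^2-P$ into a
thin neighborhood of $\Lambda$ with its three ends removed.  This is a
disk whose only marked point is 1.  So $\alpha_n$ is inessential or
peripheral, a contradiction.

This proves Theorem~\ref{thm:newton}.
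\end{proof}

\section{Existence of placements}\label{sec:color}

In this section we construct a placement and then prove
Theorem~\ref{thm:main}.  Let $\Gamma$ have $r$ fixed critical vertices and
$r'$ fixed noncritical vertices, and suppose that
\[
r\le d\qquad\text{and}\qquad r+r'\le d+1.
\]
Let $n=2d-2-r\ge d-2$ be the number of critical vertices which are not
fixed.  We use the Newton base if $r\ge d/2$ and the Cantor base if
$r<d/2$.  So $s=3$ in the first case and $s=4$ in the second.  We assume
that $d$ is large, and all implied constants are absolute.

Define a graph $G$ on $X$ as follows.  Join $c$ to $\tau(c)$ for every
critical vertex $c$ which is not fixed.  In each repelling cycle of length
at least 2, choose one vertex $x$ and join it to $\tau(x)$.  Since $\tau$
is injective on critical vertices, every valence in $G$ is at most 2.
Fixed critical vertices have valence 0.  A noncritical vertex which is
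fixed or is not periodic has valence at most 1.

We color $G$ properly with the colors $1,\dots,s$.  For $i\ne j$, a vertex
is \emph{movable from $i$ to $j$} if it has color $i$ and none of its
neighbors has color $j$.  We control the coloring on the following
\emph{test sets}: the fixed critical vertices, the other critical
vertices, the fixed noncritical vertices and, for each heavy vertex $y$,
the set $Y_y$ of vertices in $\tau^{-1}(y)$ which are neither critical nor
periodic.

\begin{lemma}\label{lemma:color} There is a proper coloring of $G$ such
that the following statements hold for all colors $i\ne j$ and all test
sets $Y$.
\begin{enumerate}
\item The number of vertices of $Y$ with color $i$ is $|Y|/s+O(d^{2/3})$.
\item The number of critical vertices $c$ such that $c$ has color $i$ and
$\tau(c)$ has color $j$ is $n/(s(s-1))+O(d^{2/3})$.
\item If all valences in $Y$ are at most $s-2$, then at least
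$|Y|/(s(s-1))-O(d^{2/3})$ vertices of $Y$ are movable from $i$ to $j$.
\end{enumerate}
\end{lemma}
\begin{proof} Partition $X$ into three independent sets.  Give the
vertices independent, uniformly random orderings of the colors.  Color the
three sets in turn, each vertex taking the first color in its ordering
which is not already used by a neighbor.  This gives a random proper
coloring whose distribution is invariant under permutations of the colors.
Invariance shows that the three counts have the stated main terms as
expected values, or as a lower bound for the expected value in statement
3.  There we use that a vertex of valence at most $s-2$ is always movable
to some color.

The colors of a vertex and its neighbors depend only on the orderings
within distance 3 of it.  Each count is thus a sum of at most $2d$
indicator variables, each independent of all but 13 of them, and so its
variance is $O(d)$.  By Lemma~\ref{lemma:heavy} there are $O(1)$ counts.
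Chebyshev's inequality shows that with positive probability all of them
are within $d^{2/3}$ of their expected values.
\end{proof}

\begin{prop}\label{prop:place} There are a frame of degree $d$ over the
chosen base and a placement of $\Gamma$ in it.  For the Newton base, the
placement satisfies the hypothesis of Theorem~\ref{thm:newton}.
\end{prop}
\begin{proof} Take a coloring as in Lemma~\ref{lemma:color}, and assign
the vertices of color $i$ to the room $U_i$.  We correct this assignment
by a sequence of \emph{moves}.  A move either changes the color of a
vertex from $i$ to $j$, provided that it is movable from $i$ to $j$, or
sends a vertex to an annex, where it has no color.  So the coloring
remains proper.  There will be $O(d^{2/3})$ moves, of which $O(1)$ are to
annexes.  Each move changes the counts in Lemma~\ref{lemma:color} by
$O(1)$, so the conclusions of that lemma remain valid throughout.

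Call a vertex \emph{protected} if it is heavy, lies in an annex or is the
image of a vertex in an annex.  There are always $O(1)$ protected
vertices.  With one exception in Step 1, we move only unprotected
vertices.

\step1 We fill the annexes.  For the Newton base, if $r'>0$, send one
fixed noncritical vertex to the point 1.  This vertex is allowed to be
heavy.  Then send three fixed critical vertices to $\pm\ii$ and $1/2$.
For the Cantor base, if $r'\ge d/4$, send 16 fixed noncritical vertices to
the points of $Q$.  For either base, send to each disk annex of degree $k$
over $U_j$ exactly $k-1$ critical vertices whose images have color $j$.
These exist by statement 2 of Lemma~\ref{lemma:color}.

The annexes now hold $2d_0-2$ critical vertices, and so the main rooms
hold $2(d-d_0)$.  The main rooms hold at most $d-d_0$ fixed vertices.
Indeed, either $d_0+1$ fixed vertices were sent to annexes, or the base is
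the Newton base and $r'=0$, or the base is the Cantor base and
$r+r'<3d/4$.  In the second case the number is $r-3\le d-3$.

\step2 We adjust parities.  An even number of main rooms hold an odd
number of critical vertices.  Pair these rooms, and move one critical
vertex within each pair.  By statement 3 of Lemma~\ref{lemma:color}, we
can use a fixed critical vertex if $s=3$ and a critical vertex which is
not fixed if $s=4$.  From now on we write $2K_i-2$ for the number of
critical vertices in $U_i$.  Then
\[
\sum_i(K_i-1)=d-d_0\qquad\text{and}\qquad K_i=d/s+O(d^{2/3}).
\]

\step3 We arrange that $U_i$ holds at most $K_i-1$ fixed vertices.  Let
$\sigma_i$ be $K_i-1$ minus the number of fixed vertices in $U_i$.  By
Step 1, $\sum_i\sigma_i\ge0$.  Also $\sigma_i=(d-r-r')/s+O(d^{2/3})$.
Suppose that $\sigma_i<0$.  Then $\sigma_j>0$ for some $j$, and
$r+r'\ge d-O(d^{2/3})$.  If $s=3$, move two fixed critical vertices from
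$U_i$ to $U_j$, and update $K_i$ and $K_j$.  If $s=4$, then
$r'\ge d/2-O(d^{2/3})$, and we move one fixed noncritical vertex from
$U_i$ to $U_j$.  In both cases $\sigma_i$ increases by 1 and $\sigma_j$
decreases by 1.  After $O(d^{2/3})$ moves, every $\sigma_i$ is
nonnegative.  The numbers $K_i$ and $\sigma_i$ will not change again.

\step4 We make room for preimages.  Let $y$ be a vertex in a room $B$.
The \emph{load} of $y$ in a room is the total weight of the edges to $y$
from the vertices in that room.  The \emph{capacity} of $U_i$ for $y$ is
$K_i(B)$, and the capacity of an annex over $B$ is its degree.  We arrange
that no load exceeds the capacity.  This already holds in the annexes.  It
also holds in the main rooms unless $y$ is heavy, because $K_i-1>d/10$.

Suppose that $y$ is heavy.  Then $B$ is a main room or the point 1 of the
Newton base.  In either case every component of $g^{-1}(B)$ outside the
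$W_i$ is an annex.  So the capacities for $y$ add up to
\[
d_0+\sum_i(K_i-1)=d,
\]
which is at least the incoming degree of $y$.  At most two vertices of
$\tau^{-1}(y)$ lie outside $Y_y$, so the load of $y$ in $U_i$ is
$|Y_y|/s+O(d^{2/3})$.  If it exceeds the capacity, then the excess is
$O(d^{2/3})$ and $|Y_y|\ge d-O(d^{2/3})$.  Moreover, some other main room
or some annex over $B$ has spare capacity.  Move a vertex of $Y_y$ from
$U_i$ to that room, using Lemma~\ref{lemma:color}, and repeat.  This takes
$O(d^{2/3})$ moves, at most $d_0$ of them to annexes.  It does not affect
the loads of any other vertex.  We do this for each heavy $y$.

\step5 We choose the frame.  Let $m_i(B)$ be the number of critical
vertices in $U_i$ whose images lie in $B$.  If $B$ is an annex, then
$m_i(B)=O(1)$.  If $j\ne i$, then $m_i(U_j)=n/(s(s-1))+O(d^{2/3})$.  We
have $n\le2d$ when $s=4$ and $n\le3d/2$ when $s=3$.  In both cases
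\begin{equation}\label{eqn:slack}
2\le m_i(U_j)\le K_i-2-d/13\qquad\text{for }j\ne i.
\end{equation}
Because the coloring is proper, $r_i:=m_i(U_i)$ is the number of fixed
critical vertices in $U_i$, which is $r/s+O(d^{2/3})$.

For the Cantor base, $r_i\le d/8+O(d^{2/3})\le K_i-2$, and $W_i'$ contains
two main rooms other than $U_i$.  For the Newton base,
$1\le r_i\le K_i-1$ by Step 3, and $W_i'$ contains $U_i$ and another main
room.  So Lemma~\ref{lemma:frame} applies and gives a frame $F_0$ of
degree $d$.

\step6 We assign vertices to cells.  The cell of a vertex in an annex is
that annex.  A vertex in $U_i$ whose image lies in $B$ must go to a cell
in $U_i$ over $B$.  We put the critical ones in the large cell.

Next consider the fixed noncritical vertices in $U_i$.  By Step 3 there
are at most $K_i-1-r_i$ of them.  The number of cells in $U_i$ over $U_i$
is $K_i(U_i)-r_i$.  This is $K_i-1-r_i$ for the Cantor base and $K_i-r_i$
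for the Newton base.  So we can put these vertices in distinct cells,
avoiding the corner cell in the Newton case.

Next consider a repelling cycle of length at least 2.  None of its
vertices was moved, and it is not monochromatic.  So it has at least two
vertices whose colors differ from those of their images.  Put two of them
in distinct cells of degree 1, and put any others in large cells.  Put the
remaining vertices of the cycle in arbitrary cells over their own rooms.
By \eqref{eqn:slack}, each of the two chosen vertices has at least $d/13$
cells of degree 1 available.  This gives more than $2d$ possible unordered
pairs of cells.  By Lemma~\ref{lemma:heavy}, we can therefore give
different cycles different pairs.

The itinerary of a vertex in such a cycle is not constant.  The two chosen
cells are the only cells of degree 1 in it which do not lie over their own
rooms, and each occurs once per period.  So the itinerary determines the
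cycle and the position in the cycle.  Together with the choice made for
the fixed vertices, this proves (P4) and the hypothesis of
Theorem~\ref{thm:newton}.

Condition (P3) holds for the vertices assigned so far.  The annexes were
treated in Step 4.  In a cell in a main room, the only case to check is
that of a critical vertex and a repelling vertex with the same image.  The
critical vertex is then not fixed, so the cell lies in $U_i$ over $U_j$
with $j\ne i$.  By \eqref{eqn:slack} its degree is at least 3.

The remaining vertices are noncritical.  For each $y$ and $i$, the load of
$y$ in $U_i$ is at most the sum of the degrees of the cells in $U_i$ over
the room of $y$, by Step 4.  So we can distribute the remaining vertices
of $\tau^{-1}(y)$ among these cells without violating (P3).

Condition (P1) holds because the images of vertices in annexes were
protected.  The first part of (P2) holds by Steps 1 and 5.  For the second
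part, each point annex holds at most one vertex by construction, and then
(P3) gives the same for the point cells in the main rooms.  This proves
Proposition~\ref{prop:place}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}] A rational map of degree
$d\ge2$ has $d+1$ fixed points, counted with multiplicity.  If they are
distinct, then their multipliers satisfy $\sum1/(1-\lambda)=1$
\cite[\S 12]{m}, so they are not all critical.  This proves the forward
implication.

For the backward implication, let $d_*$ be large enough for the estimates
of this section, and let $\Gamma$ satisfy the two conditions.
Proposition~\ref{prop:place} gives a placement of $\Gamma$.  The
associated marked Thurston map $(F,P)$ has dynamic portrait $\Gamma$.  It
has no obstruction, by Theorem~\ref{thm:cantor} or
Theorem~\ref{thm:newton}.  It has at least $2d-2>4$ postcritical points,
so Theorem~\ref{thm:thurston} shows that $F$ is Thurston equivalent to a
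rational map.  This rational map has dynamic portrait $\Gamma$, and the
proof of Theorem~\ref{thm:main} is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{census}
E.~Brezin, R.~Byrne, J.~Levy, K.~Pilgrim and K.~Plummer, {\em A census of
rational maps}, Conform. Geom. Dyn. \textbf{4} (2000), 35--74.

\bibitem{bct}
X.~Buff, G.~Cui and L.~Tan, {\em Teichm\"uller spaces and holomorphic
dynamics}, in Handbook of Teichm\"uller Theory, Vol.~IV, Eur. Math. Soc.,
Z\"urich, 2014, 717--756.

\bibitem{cgnpp}
K.~Cordwell, S.~Gilbertson, N.~Nuechterlein, K.~M.~Pilgrim and S.~Pinella,
{\em On the classification of critically fixed rational maps}, Conform.
Geom. Dyn. \textbf{19} (2015), 51--94.

\bibitem{cpt}
G.~Cui, W.~Peng and L.~Tan, {\em Renormalizations and wandering Jordan
curves of rational maps}, Comm. Math. Phys. \textbf{344} (2016), 67--115.

\bibitem{dkm}
L.~DeMarco, S.~Koch and C.~McMullen, {\em On the postcritical set of a
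rational map}, Math. Ann. \textbf{377} (2020), 1--18.

\bibitem{dh}
A.~Douady and J.~H.~Hubbard, {\em A proof of Thurston's topological
characterization of rational functions}, Acta Math. \textbf{171} (1993),
263--297.

\bibitem{fkkps}
W.~Floyd, D.~Kim, S.~Koch, W.~Parry and E.~Saenz, {\em Realizing
polynomial portraits}, arXiv:2105.10055.

\bibitem{fpp}
W.~Floyd, W.~Parry and K.~M.~Pilgrim, {\em Modular groups, Hurwitz classes
and dynamic portraits of NET maps}, arXiv:1703.03983.

\bibitem{g}
I.~Gorbovickis, {\em Algebraic independence of multipliers of periodic
orbits in the space of rational maps}, Mosc. Math. J. \textbf{15} (2015),
73--87.

\bibitem{h}
J.~H.~Hubbard, {\em Teichm\"uller Theory, Volume 2}, Matrix Editions,
Ithaca, NY, 2016.

\bibitem{m}
J.~Milnor, {\em Dynamics in One Complex Variable}, third edition,
Princeton Univ. Press, Princeton, 2006.

\bibitem{pt}
K.~M.~Pilgrim and L.~Tan, {\em Combining rational maps and controlling
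obstructions}, Ergodic Theory Dynam. Systems \textbf{18} (1998), 221--245.

\bibitem{ss}
E.~Saenz and D.~Samji, {\em A classification of bicritical dynamic
portraits}, arXiv:2608.13850.

\end{thebibliography}
\end{document}
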